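\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Weak solutions of the superquadratic viscous Hamilton-Jacobi equation:
the thresholds of regularity, uniqueness and continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the distributional solutions of
\[
u_t-\Delta u+|\nabla u|^q=0
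\]
in $\Omega\times(0,T)$, where $\Omega\subset\R^N$ and $q>2$. For $q<r\le\infty$ and $q\le s\le\infty$, we show that the condition $\nabla u\in L^s_tL^r_x$ forces $u$ to be classical if and only if $N(q-1)/r+q/s\le1$. For finite $s$ this threshold lies strictly beyond the one predicted by scaling. We also find the threshold in H\"older spaces. Past these thresholds, nowhere classical solutions are uniformly dense among the subsolutions, and uniqueness fails for every initial datum in $C^2_b(\R^N)$. Finally we show that weak solutions can be discontinuous, which settles a question of Bidaut-V\'eron and Dao. We give the exact integrability condition for continuity, and characterize the sets of discontinuity.\bigskip

\textbf{A.M.S. Subject Classification }35K55, 35F21, 35B65, 35A02, 35D30
\end{abstract}

\section{Introduction}

Let $\Omega$ be a domain of $\R^N$, $N\ge1$, and $0<T<\infty$. This article deals with the viscous Hamilton-Jacobi equation
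\begin{equation}
u_t-\Delta u+|\nabla u|^q=0 \label{un}
\end{equation}
in $Q_{\Omega,T}=\Omega\times(0,T)$. A \textit{weak solution} is a function $u\in L^1_{loc}$, of any sign, with $|\nabla u|\in L^q_{loc}$, which satisfies (\ref{un}) in the sense of distributions. It is \textit{classical} if it agrees a.e. with a function of class $C^{2,1}$. We ask when a weak solution is continuous, when it is classical, and when it is determined by its initial datum.\medskip

For $1<q\le2$, Bidaut-V\'eron and Dao \cite{BD} proved that all the nonnegative weak solutions are classical. This is the starting point of their study of initial singularities and traces \cite{BD}, \cite{BD2}. Without a sign condition, uniqueness can fail in this range because of unbounded solutions, see \cite{BSW} for $(N+2)/(N+1)<q<2$ and \cite{ADP} for $q=2$.

For $q>2$, it is pointed out in \cite[Section 3.3]{BD} that the regularity of weak solutions, and even their continuity, was an open question. Setting
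\[
q'=\frac q{q-1},\qquad \alpha=\frac{q-2}{q-1},
\]
the equation is invariant under $u\mapsto\rho^{-\alpha}u(\rho x,\rho^2t)$. Stationary subsolutions are of class $C^\alpha$, by \cite{CLP} in the viscosity sense and \cite{DP} in the weak sense. The H\"older estimates of \cite{CC}, \cite{CS}, \cite{SV} for the evolution problem require that $u$ be a supersolution in the viscosity sense, and the maximal regularity results of \cite{Ci}, \cite{KZ} concern strong solutions. For $N\ge2$ there is a stationary weak solution $c|x|^\alpha$, which gives nonuniqueness for this particular singular datum, see \cite{Bi}.

In the positive direction, Cirant and Goffi \cite{CG} showed, for much more general equations on the torus, that continuous weak solutions are Lipschitz and unique when the drift $|\nabla u|^{q-1}$ satisfies the Aronson-Serrin condition. This means $\nabla u\in L^s_tL^r_x$ with
\begin{equation}
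\frac{N(q-1)}r+\frac{2(q-1)}s\le1, \label{AS}
\end{equation}
which is the condition given by scaling. See also \cite{GG} for related uniqueness criteria.\medskip

We determine the exact thresholds for equation (\ref{un}). From now on
\[
q>2,\qquad q<r\le\infty,\qquad q\le s\le\infty,
\]
and $\nabla u\in L^sL^r$ stands for $|\nabla u|\in L^s_{loc}((0,T);L^r_{loc}(\Omega))$.

Section \ref{two} contains the tools, mainly a one-sided estimate for subsolutions and an obstacle problem. Our main result shows that \textit{the threshold of regularity is not the scaling one}.

\begin{theorem}\label{main}
(i) All the weak solutions of (\ref{un}) in $Q_{\Omega,T}$ such that $\nabla u\in L^sL^r$ are classical if and only if
\begin{equation}
\frac{N(q-1)}r+\frac qs\le1. \label{crit}
\end{equation}
(ii) Let $0<\beta<1$. All the weak solutions in $L^\infty_{loc}((0,T);C^\beta_{loc}(\Omega))$ are classical if and only if $\beta>\alpha$.
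\end{theorem}

The two conditions are shown to be sufficient in Section \ref{three}. Different arguments are needed according to the value of $s$. The most delicate case is $s=\infty$, $r=N(q-1)$, which plays the role of the endpoint of \cite{ESS} for the Navier-Stokes equations.

In Section \ref{four} we show that as soon as (\ref{crit}) fails there is \textit{no partial regularity}, and the weak solutions are dense among the subsolutions.

\begin{theorem}\label{dense}
Assume that $N(q-1)/r+q/s>1$. Let $u_0\in C^2_b(\R^N)$, and let $w$ be a bounded, uniformly continuous weak subsolution of (\ref{un}) on $\R^N\times[0,T)$ with $w(.,0)=u_0$. For any $\varepsilon>0$ there exists a weak solution $u$ in $Q_{\R^N,T}$ such that
\[
u\in C^{\alpha,\alpha/2}(\R^N\times[0,T)),\quad |\nabla u|\in L^s((0,T);L^r_{loc}(\R^N)),\quad u(.,0)=u_0,\quad |u-w|\le\varepsilon,
\]
and $u$ is not classical in any nonempty open set. If $w\ge0$ and $u_0\not\equiv0$, one can take $u\ge0$.
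\end{theorem}

This is an $h$-principle in the sense of \cite{DS}; see \cite{DM} for first order equations. Our construction does not use convex integration. It relies on obstacles carried by lines $\{a\}\times(0,T)$, and so rough in time that contact occurs only on Cantor sets.

\begin{corollary}\label{uniq}
Let $u_0\in C_b^2(\R^N)$. There is exactly one weak solution $u\in C_b(\R^N\times[0,T))$ with $u(.,0)=u_0$ and $\nabla u\in L^sL^r$ if (\ref{crit}) holds. Otherwise there are infinitely many, and infinitely many nonnegative ones if $u_0\ge0$, $u_0\not\equiv0$.
\end{corollary}

The last restriction is necessary, since $0$ is the only nonnegative weak solution with datum $0$, by \cite[Theorem 1.2]{BD}.\medskip

In Section \ref{five} we answer the question of continuity.

\begin{theorem}\label{cont}
All the weak solutions of (\ref{un}) in $Q_{\Omega,T}$ such that $\nabla u\in L^sL^r$ are continuous if and only if
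\begin{equation}
\frac Nr+\frac qs\le1\qquad\text{and}\qquad (r,s)\ne(N,\infty). \label{critc}
\end{equation}
\end{theorem}

We also describe where discontinuities can occur. Let $u^*(z)$ and $u_*(z)$ be the essential upper and lower limits of $u$ at $z$, and $D(u)=\{u_*<u^*\}$. Let $\Sigma(u)$ be the complement of the largest open set where $u$ is classical. We call a compact set $K\subset\R^{N+1}$ \textit{flat} if its projection on $\R^N$ has Lebesgue measure zero and, for some $L>0$,
\begin{equation}
|t-\tau|\le L|x-y|^q,\qquad\forall (x,t),(y,\tau)\in K. \label{flat}
\end{equation}

\begin{theorem}\label{disc}
A set $D\subset Q_{\Omega,T}$ is equal to $D(u)$ for some weak solution $u$ if and only if it is a countable union of flat compact sets. In that case $u$ can be chosen bounded and nonnegative, with $\Sigma(u)=\overline D\cap Q_{\Omega,T}$.
\end{theorem}

In conclusion, for $r=s$ there are two critical exponents, $N+q$ for continuity and $N(q-1)+q$ for regularity and uniqueness. Both are smaller than the scaling exponent $(N+2)(q-1)$.

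\section{Weak solutions and subsolutions\label{two}}

\subsection{First properties}

We write $z=(x,t)$, $S=Q_{\R^N,T}$, $Q_\rho(z)=B(x,\rho)\times(t-\rho^2,t)$, and $d(z,z')=\max(|x-x'|,|t-t'|^{1/2})$. The H\"older seminorm of order $\beta$ on $B$ is denoted by $[\,.\,]_{\beta,B}$. We set $\gamma=\alpha/2$, and note that
\[
q(1-\alpha)=q'=2-\alpha<2 .
\]

\begin{definition}
A function $u\in L^1_{loc}(Q)$ with $|\nabla u|\in L^q_{loc}(Q)$ is a (weak) subsolution in an open set $Q$ if $\mu_u=-(u_t-\Delta u+|\nabla u|^q)$ is a nonnegative distribution. Then $\mu_u$ is a Radon measure, and
\begin{equation}
\int\varphi\,d\mu_u+\int|\nabla u|^q\varphi\,dz=\int u(\varphi_t+\Delta\varphi)\,dz,\qquad\forall\varphi\in\mathcal D(Q). \label{weak}
\end{equation}
\end{definition}

By convexity, mollifications and convex combinations of subsolutions are subsolutions. A bounded function which is a subsolution for $t<\tau$ and for $t>\tau$, and jumps downwards at $t=\tau$, is a subsolution, as one sees by cutting off $\varphi$ near $t=\tau$. By the linear theory \cite{LSU}, a weak solution with a locally bounded gradient is classical.

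We call a compact set \textit{negligible} if it can be covered by $d$-balls of radii $R_i$ with $\sum R_i^N$ arbitrarily small.

\begin{lemma}\label{defect}
(i) If $u$ is a bounded subsolution in $S$ and $K\subset S$ is negligible, then $\mu_u(K)=0$.

\noindent(ii) If uniformly bounded subsolutions $u_n$ converge a.e. to $u$ in $S$, then $u$ is a subsolution, and $\limsup\int\varphi\,d\mu_{u_n}\le\int\varphi\,d\mu_u$ for any $\varphi\in\mathcal D^+(S)$.

\noindent(iii) For any bounded weak solution $u$ in $S$ and any $n\ge1$ there is $\delta_n(u)>0$ such that every subsolution $v$ with $|v-u|\le\delta_n(u)$ satisfies $\mu_v(\overline{B_n}\times[\frac1n,T-\frac1n])\le\frac1n$.
\end{lemma}

\begin{proof}
Taking a cut-off function in (\ref{weak}), we see that a small $d$-ball of radius $R$ meeting $K$ has $\mu_u$-measure at most $C\|u\|_\infty R^N$. This gives (i). In (ii), $(\nabla u_n)$ is bounded in $L^q_{loc}$ by (\ref{weak}), and we conclude by weak lower semicontinuity of the norm. Assertion (iii) follows from (ii) by contradiction.
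\end{proof}

\subsection{Estimates of the classical solutions}

For $u_0$ bounded and Lipschitz, the Cauchy problem has a unique bounded classical solution $U\in C(\R^N\times[0,\infty))$, the comparison principle holds, and $|\nabla U|\le\Lip u_0$, see \cite{AB}, \cite{GGK}. If $u_0\in C_b^2(\R^N)$, then $U_t$ is bounded, by comparison with $u_0\pm Ct$ and with time translates. If $u_0\ge0$, then by \cite{BL}, \cite{Bi},
\begin{equation}
|\nabla U|^q\le\frac U{(q-1)t}. \label{BL}
\end{equation}
We also use the local estimate of Souplet and Zhang \cite{SZ}: any nonnegative classical solution in $B(x_0,2\eta)\times(0,T)$ satisfies
\begin{equation}
|\nabla u|\le C(N,q)\big(t^{-1/q}+\eta^{-1}+\eta^{-1/(q-1)}\big)(1+u)\qquad\text{in }B(x_0,\eta)\times(0,T). \label{SZ}
\end{equation}

\begin{lemma}\label{int}
Let $u$ be a classical solution in $Q_\rho(z)$ with $\osc u\le E\rho^\alpha$. Then
\[
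\rho|\nabla u|+\rho^2(|D^2u|+|u_t|)\le C(N,q,E)\osc_{Q_\rho(z)}u\qquad\text{in }Q_{\rho/2}(z).
\]
Any locally bounded sequence of classical solutions is relatively compact in $C^{2,1}_{loc}$.
\end{lemma}

\begin{proof}
We can assume $\rho=1$ and $\inf u=0$. By (\ref{SZ}), $u$ solves a linear equation with the locally bounded drift $|\nabla u|^{q-2}\nabla u$. The interior $L^p$ estimates show that this drift is locally H\"older continuous, and the Schauder estimates give both assertions.
\end{proof}

\begin{lemma}\label{dir}
Let $Q=B_R\times(t_1,t_2)$, and let $\phi$ be a smooth subsolution near $\overline Q$. There is a classical solution $v\in C(\overline Q)$ with bounded gradient, such that $v\ge\phi$, with equality on the parabolic boundary.
\end{lemma}

\begin{proof}
Let $A=\sup_Q|\phi_t-\Delta\phi|$ and $L=\sup_Q|\nabla\phi|+2AR$. Let $v$ solve $v_t-\Delta v+\min(|\nabla v|^q,L^q)=0$ with data $\phi$ on the parabolic boundary; the nonlinearity is bounded and Lipschitz, so $v$ exists. By comparison, $\phi\le v\le\phi+A(R^2-|x|^2)$. Hence $|v(x,t)-v(y,t)|\le L|x-y|$ when $y\in\partial B_R$ or $t=t_1$. Comparing $v$ with its space translates, we get this inequality everywhere. Thus $v$ solves (\ref{un}).
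\end{proof}

\subsection{A one-sided estimate and a criterion of continuity}

The next lemma is a distributional form of an estimate known for viscosity subsolutions, see \cite{CC}, \cite{CS}. The test function imitates the Brownian bridge used in \cite{CC}.

\begin{lemma}\label{one}
There is $C_0=C_0(N,q)$ such that any subsolution $u$ in an open set $Q$ is locally bounded and satisfies
\begin{equation}
u^*(x,t)\le u_*(y,\tau)+\Phi(x-y,t-\tau),\qquad \Phi(x,t)=C_0\big(|x|^{q'}t^{1-q'}+t^\gamma\big), \label{os}
\end{equation}
whenever $\tau<t$ and $\overline B(y,|x-y|+\sqrt{t-\tau})\times[\tau,t]\subset Q$.
\end{lemma}

\begin{proof}
First let $u$ be smooth. Fix $\eta$, the square of a function of $\mathcal D(B_1)$, with $\int\eta=1$; then $\int|\nabla\eta|^{q'}\eta^{1-q'}<\infty$. For $\sigma\in(\tau,t)$, let $c(\sigma)$ move from $y$ to $x$ at constant speed, and set
\[
R(\sigma)=\min(\sigma-\tau,t-\sigma)^{1/2},\qquad m(\xi,\sigma)=R^{-N}\eta\Big(\frac{\xi-c}R\Big),\qquad V=\dot c+\dot R\,\frac{\xi-c}R .
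\]
Then $m_\sigma+\operatorname{div}(mV)=0$, and the Young inequality gives
\[
\frac d{d\sigma}\int um\le\int\Big(\nabla u\cdot\Big(V-\frac{\nabla m}m\Big)-|\nabla u|^q\Big)m\le\int\Big|V-\frac{\nabla m}m\Big|^{q'}m\le C(|\dot c|^{q'}+R^{-q'}).
\]
Since $q'<2$ we can integrate over $(\tau,t)$, and (\ref{os}) follows. In general, mollification gives the inequality for the values of $u$ at Lebesgue points. Thus $u$ is locally bounded from above and below, and (\ref{os}) follows from the continuity of $\Phi$.
\end{proof}

\begin{remark}\label{rem}
If $Q=S$, then (\ref{os}) extends to $\tau=0$, where $u_*(y,0)$ is the essential lower limit from $S$. By (\ref{os}) and semicontinuity, $u^*(y,\tau)$ and $u_*(y,\tau)$ both tend to $u^*(x,t)$ as $(y,\tau)\to(x,t)$ with $|y-x|^2<t-\tau$. They both tend to $u_*(x,t)$ if instead $|y-x|^2<\tau-t$. In particular $u\mapsto u^*$ and $u\mapsto u_*$ commute with convex combinations of subsolutions.
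\end{remark}

For a solution, a discontinuity forces the gradient to concentrate.

\begin{lemma}\label{conc}
Let $u$ be a weak solution in $Q$, and $K\subset Q$ a compact set on which $u^*-u_*\ge\delta>0$. There are $A,c,R_0>0$ such that
\begin{equation}
\int_{t_0-AR^q}^{t_0+AR^q}\int_{B(x_0,R)}|\nabla u|^q\,dxdt\ge cR^N,\qquad\forall z_0\in K,\quad\forall R\le R_0. \label{con}
\end{equation}
\end{lemma}

\begin{proof}
Set $\tau=AR^q/2$. If $|x-x_0|\le R$ and $\tau\le|t-t_0|\le2\tau$, then
\[
\Phi(x-x_0,|t-t_0|)\le C_0\big((A/2)^{1-q'}+(2\tau)^\gamma\big)\le\delta/4
\]
for $A$ large and then $R$ small. At almost all such points, $u\ge u^*(z_0)-\delta/4$ if $t<t_0$, and $u\le u_*(z_0)+\delta/4$ if $t>t_0$. Let $\chi$ increase from $0$ to $1$ on $[t_0-2\tau,t_0-\tau]$ and decrease from $1$ to $0$ on $[t_0+\tau,t_0+2\tau]$. With $\varphi=R^{-N}\eta((x-x_0)/R)\chi(t)$, we get
\[
\frac\delta2\le\int u\varphi_t=\int(\nabla u\cdot\nabla\varphi+|\nabla u|^q\varphi)\le CR^{-N}\int_{\operatorname{supp}\varphi}|\nabla u|^q+C\tau R^{-q'}.
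\]
The last term tends to $0$ with $R$, because $q>q'$.
\end{proof}

\begin{corollary}\label{suff}
A weak solution with $\nabla u\in L^sL^r$ is continuous if (\ref{critc}) holds, in particular if (\ref{crit}) holds.
\end{corollary}

\begin{proof}
If $z_0\in D(u)$, then (\ref{con}) and the H\"older inequality give $c\le CR^{q(1-N/r-q/s)}\|\nabla u\|^q_{L^sL^r}$, the norm being taken on the cylinder of (\ref{con}). Under (\ref{critc}), either the exponent is positive, or it is zero and $s<\infty$. In both cases the right-hand side tends to $0$ with $R$. Thus $D(u)$ is empty.
\end{proof}

\subsection{An obstacle problem}

Let $u_0$ be bounded and Lipschitz, and let $\psi:S\to(-\infty,\infty]$ be lower semicontinuous and bounded below. A bounded subsolution $v$ in $S$ is called \textit{admissible} if $v_*\le\psi$ in $S$ and $v_*(.,0)\le u_0$. By (\ref{os}), the constraint is felt even when $\psi$ is finite at only one point.

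\begin{proposition}\label{obst}
There is a greatest admissible function $u=P(u_0,\psi)$. It is a classical solution in the open set $\{u^*<\psi\}$. Moreover $P(u_0,\infty)=U$.
\end{proposition}

\begin{proof}
(i) \textit{Construction.} Choose points $z_j=(x_j,t_j)$, possibly repeated, such that the $(z_j,\psi(z_j))$ are dense in the graph of $\psi$ over $\{\psi<\infty\}$. Define $u_n$ by solving the Cauchy problem from $u_0$, and at each time $t_j$, $j\le n$, replacing the current value by its minimum with the cone $\psi(z_j)+n|x-x_j|$. If $\psi\equiv\infty$, take $u_n=U$. The $u_n$ are subsolutions, they decrease with $n$, and they lie between $\min(\inf u_0,\inf\psi)$ and $\sup u_0$. Their limit $u$ is a subsolution by Lemma \ref{defect}, with $u_*(.,0)\le u_0$ and $u_*(z_j)\le\psi(z_j)$. Since $u_*$ is lower semicontinuous, $u$ is admissible.

(ii) \textit{Maximality.} Let $v$ be admissible. For small $h>0$, let $v^h$ be the mollification of $v(.,.+h)$ with radius $h/2$. It is a smooth subsolution on $\R^N\times[0,T-2h]$, and (\ref{os}) gives
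\[
v^h(x,t)\le v_*(y,t)+C_1\big(h^{1-q'}|x-y|^{q'}+h^\gamma\big),\qquad\forall x,y\in\R^N.
\]
Thus $v^h-C_1h^\gamma$ lies below $u_0$ at $t=0$. It also lies below all the cones when $n\ge\max(C_1h^{1-q'},\sup v-\inf\psi)$. By comparison $v^h-C_1h^\gamma\le u_n$. Letting $n\to\infty$ and then $h\to0$, we obtain $v\le u$.

(iii) \textit{Regularity.} Let $u^*(z_0)<c<\psi(z_0)$. We can choose $(y,\tau)$ with $\tau<t_0$, $\tau\notin\{t_j\}$, and $u(y,\tau)+\Phi(x_0-y,t_0-\tau)<c$. Each $u_n$ is continuous at $(y,\tau)$, so (\ref{os}) gives $u_n^*<c<\psi$ in a fixed neighbourhood $V$ of $z_0$, for large $n$. The cones with $z_j\in V$ do not modify $u_n$ in $V$. The other ones act only within a distance $C/n$ of $z_j$. Hence $u_n$ is classical in a smaller fixed neighbourhood of $z_0$ for large $n$, and so is $u$, by Lemma \ref{int}.
\end{proof}

\section{The critical or subcritical case\label{three}}

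In this section we prove that the conditions of Theorem \ref{main} are sufficient.

\subsection{Regularity under a H\"older condition}

Interpolation with a H\"older norm is used for strong solutions in \cite{Ci}, \cite{KZ}. For weak solutions we need a pointwise version, obtained by the method of Hedberg \cite{He}. We denote by $\M$ the Hardy-Littlewood maximal operator associated with $d$.

\begin{lemma}\label{hed}
Let $Q=B\times I$ be a bounded cylinder and $\alpha\le\beta<1$. Let $u$ be a weak solution near $\overline Q$ with $[u(.,t)]_{\beta,B}\le E$ for a.e. $t\in I$. Set
\[
\delta(z)=\min(1,d(z,\partial Q)),\qquad g=\delta^{q'}|\nabla u|^q\chi_Q,\qquad p=\frac{2-\beta}{1-\beta}.
\]
Then $g^{p/q}\le CE^{p-1}(E+\M g)$ a.e., with $C=C(N,q,\beta)$.
\end{lemma}

\begin{proof}
Let $v$ be smooth near $\overline{Q_\rho(z)}$ and $F=v_t-\Delta v$. We claim that
\begin{equation}
|\nabla v(z)|\le\frac C\rho\sup_{t-\rho^2<\tau<t}\ \osc_{B(x,\rho)}v(.,\tau)+C\int_{Q_\rho(z)}\frac{|F(z')|}{d(z,z')^{N+1}}\,dz'. \label{lin}
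\end{equation}
Take $\rho=1$. Testing the equation with a fixed function of $x$, we bound $\osc_{Q_1(z)}v$ by the right-hand side. Then we represent $\zeta(v-v(z))$ by the heat kernel, where $\zeta=1$ near $z$ and $\zeta=0$ near the parabolic boundary. Since the gradient of the kernel is $O(d^{-N-1})$, this gives (\ref{lin}).

We apply (\ref{lin}) to the parabolic mollifications of $u$, at a Lebesgue point $z$ of $\nabla u$, with $\rho=\sigma\delta(z)$ and $0<\sigma\le1/2$. The mollifications of $d^{-N-1}$ are bounded by $Cd^{-N-1}$. Summing over dyadic shells, we find $|\nabla u(z)|\le C(E\rho^{\beta-1}+\rho\,\delta(z)^{-q'}\M g(z))$. Multiplication by $\delta(z)^{1-\alpha}$ yields
\[
g^{1/q}\le C(E\sigma^{\beta-1}+\sigma\M g).
\]
It remains to choose $\sigma=\frac12\big(E/(E+\M g)\big)^{1/(2-\beta)}$.
\end{proof}

\begin{proposition}\label{small}
Let $u$ be a weak solution near $\overline Q$, where $Q=B\times I$.

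\noindent(i) For any $m>1$ there is $\varepsilon_0=\varepsilon_0(N,q,m)>0$ such that, if $|\nabla u|^q\in L^m(Q)$ and $[u(.,t)]_{\alpha,B}\le\varepsilon_0$ for a.e. $t$, then $u$ is classical in $Q$.

\noindent(ii) If $[u(.,t)]_{\beta,B}\le E$ for a.e. $t$, with $\alpha<\beta<1$, then $u$ is classical in $Q$.
\end{proposition}

\begin{proof}
(i) For $\beta=\alpha$ we have $p=q$. Thus $g\le\theta(1+\M g)$ with $\theta=C\varepsilon_0^{q-1}\le1/2$, if $\varepsilon_0$ is small. The function $g_1=(g-1)^+$ belongs to $L^m$ and satisfies $g_1\le\theta\M g_1$. Since $\M$ is bounded on $L^m$, we get $g_1=0$ for small $\varepsilon_0$. Hence $\nabla u$ is locally bounded.

(ii) Now $p>q$. As $\M g$ is in weak $L^1$, Lemma \ref{hed} gives $g\in L^m$ for $1<m<p/q$. On a ball of radius $R$ the seminorm of order $\alpha$ is at most $E(2R)^{\beta-\alpha}$, so (i) applies in small cylinders.
\end{proof}

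\subsection{Regularity in the range $r>N(q-1)$}

We begin with $r=\infty$ and $s=q$. The drift $|\nabla u|^{q-1}$ is then only in $L^{q'}L^\infty$ with $q'<2$, but a comparison principle still holds.

\begin{proposition}\label{qinf}
A weak solution with $\nabla u\in L^qL^\infty$ is classical.
\end{proposition}

\begin{proof}
By Corollary \ref{suff}, $u$ is continuous. Let $Q=B\times(t_1,t_2)\subset\subset Q_{\Omega,T}$, where $B$ is a ball. Let $\phi$ be a mollification of $u$, and $v$ the solution given by Lemma \ref{dir}. Fix $\varepsilon>\sup_Q|\phi-u|$. The function $w=v-u-\varepsilon$ is continuous on $\overline Q$ and negative near the parabolic boundary. Moreover $F=w_t-\Delta w$ satisfies
\[
|F|\le\min(h^q,\,qh^{q-1}|\nabla w|),\qquad h(t)=\|\nabla u(.,t)\|_{L^\infty(B)}+\|\nabla v(.,t)\|_{L^\infty(B)},
\]
and $h\in L^q(t_1,t_2)$. For $k\ge3$ set $Z(t)=\int_B(w^+)^kdx$. By mollification, $Z$ is absolutely continuous and
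\[
Z'=-k(k-1)\int_B(w^+)^{k-2}|\nabla w|^2+k\int_B(w^+)^{k-1}F .
\]
The Young inequality gives $Z'\le q^2h^{2q-2}Z$, and the H\"older inequality gives $Z'\le kh^q|B|^{1/k}Z^{1-1/k}$. The functions $Y_k=(Z+k^{-k})^{1/k}$ are bounded independently of $k$, hence
\[
Y_k'\le C\min(h^{2q-2}/k,\,h^q),\qquad Y_k(t_1)=1/k .
\]
By dominated convergence $Y_k(t)\to0$. Since $Y_k(t)\ge\|w^+(.,t)\|_{L^k(B)}$, we obtain $w\le0$. Therefore $u-\varepsilon\le\phi\le v\le u+\varepsilon$. Thus $u$ is a uniform limit of classical solutions in $Q$, and Lemma \ref{int} applies.
\end{proof}

The other cases follow from a bootstrap of the kind used in \cite{BD} for $q<2$. Here it moves along the line of equality in (\ref{crit}), trading integrability in time for integrability in space.

\begin{proposition}\label{boot}
If (\ref{crit}) holds and $r>N(q-1)$, any weak solution with $\nabla u\in L^sL^r$ is classical.
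\end{proposition}

\begin{proof}
Lowering $s$, we can assume equality in (\ref{crit}). By Proposition \ref{qinf} we can assume $r<\infty$, so that $q<s<\infty$. Choose an integer $n$ and $\theta\in(0,1)$ such that $\kappa=1+\theta(q-1)$ satisfies $\kappa^n=s/q$.

Let $\zeta\in\mathcal D(Q_{\Omega,T})$ and $v=\zeta u$. Since $u$ is locally bounded, $v_t-\Delta v\in L^{s/q}((0,T);L^{r/q}(\R^N))$, and both exponents lie in $(1,\infty)$. By maximal regularity for the heat equation \cite{HP}, $D^2v$ belongs to the same space. Set
\[
\frac1{r_1}=\frac\kappa r-\frac\theta N,\qquad s_1=\frac s\kappa,\qquad\text{so that}\qquad\frac{N(q-1)}{r_1}+\frac q{s_1}=\kappa-\theta(q-1)=1 .
\]
As $q\le s_1<s$, we have $r<r_1\le\infty$. The Gagliardo-Nirenberg inequality
\[
\|\nabla v(.,t)\|_{L^{r_1}}\le C\|D^2v(.,t)\|_{L^{r/q}}^\theta\|\nabla v(.,t)\|_{L^r}^{1-\theta}
\]
and the H\"older inequality in time show that $\nabla u\in L^{s_1}L^{r_1}$. After $n$ such steps, $\nabla u\in L^qL^\infty$.
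\end{proof}

\subsection{Regularity for $r=N(q-1)$}

Here $s=\infty$, and the norm of $\nabla u$ need not be small on small cylinders. We work near a singular point where the concentration is almost minimal.

\begin{proposition}\label{endp}
If $r=N(q-1)>q$, any weak solution with $\nabla u\in L^\infty L^r$ is classical.
\end{proposition}

\begin{proof}
By Corollary \ref{suff}, $u$ is continuous. Hence $u(.,t)\in W^{1,r}_{loc}(\Omega)$ for every $t$, and $t\mapsto\int_V|\nabla u(.,t)|^r$ is locally bounded and lower semicontinuous for any open $V\subset\subset\Omega$. Suppose that $\Sigma=\Sigma(u)$ is not empty, and set
\[
e(z)=\lim_{\rho\to0}\ \sup_{|\tau-t|<\rho}\int_{B(x,\rho)}|\nabla u(.,\tau)|^r,\qquad e_0=\inf_\Sigma e .
\]

(i) \textit{Smallness at the singular times.} Given $\eta>0$, choose $z_0\in\Sigma$ and a small $R>0$ such that, with $B=B(x_0,R)$,
\[
\int_B|\nabla u(.,t)|^r\le e_0+\eta\qquad\text{for }|t-t_0|<R .
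\]
Let $(x_1,t_1)\in\Sigma$ with $x_1\in B$ and $|t_1-t_0|<R$. There are $\tau_k\to t_1$ with $\liminf\int_{B(x_1,1/k)}|\nabla u(.,\tau_k)|^r\ge e_0$. By lower semicontinuity, the integral of $|\nabla u(.,t_1)|^r$ over $B\setminus\overline B(x_1,\rho)$ is at most $\eta$, for every $\rho>0$. Since $\alpha=1-N/r$, the Morrey inequality gives
\begin{equation}
[u(.,t_1)]_{\alpha,B}\le\varepsilon,\qquad\varepsilon=C(N,q)\eta^{1/r}. \label{sm}
\end{equation}
By continuity, (\ref{sm}) holds for all $t_1$ in the closure $\mathcal T$ of the set of these times. We assume $\varepsilon\le1/3$.

(ii) \textit{Smallness at the other times.} Take $\tau<\min(R,R^2/8)$ so small that $|u(x,t)-u(x,t')|\le\varepsilon R^\alpha$ for $x\in\overline B$ and $t,t'\in[t_0-\tau,t_0+\tau]$. Let $B'=B(x_0,R/2)$, and let $t\notin\mathcal T$ with $|t-t_0|<\tau/2$.

Suppose first that $\mathcal T\cap[t_0-\tau,t]$ is not empty, and let $t_1$ be its largest element. Then $u$ is classical in $B\times(t_1,t]$. For $y\in B'$ set
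\[
b(x,t')=3\varepsilon\,\Pi^\gamma,\qquad\Pi=|x-y|^2+(2N+2)(t'-t_1).
\]
We have $b_t-\Delta b\ge3\varepsilon\alpha\Pi^{\gamma-1}\ge(3\varepsilon\alpha)^q\Pi^{\gamma-1}\ge|\nabla b|^q$. Hence $b$ is a supersolution and $-b$ is a subsolution. By (\ref{sm}) and the choice of $\tau$, the inequality $|u-u(y,t_1)|\le b$ holds on the parabolic boundary of $B\times(t_1,t]$, and then inside. Let $\rho=\sqrt{t-t_1}\le R/2$. We deduce that $|u(x,t)-u(y,t)|\le C\varepsilon|x-y|^\alpha$ for $x\in B$ with $|x-y|\ge\rho$. By Lemma \ref{int}, also $|\nabla u(y,t)|\le C\varepsilon\rho^{\alpha-1}$. Therefore $[u(.,t)]_{\alpha,B'}\le C(N,q)\varepsilon$.

Otherwise $u$ is classical in $B\times(t_0-\tau,t]$. Then Lemma \ref{int} bounds $|\nabla u(.,t)|$ in $B'$ independently of $t$. Thus $[u(.,t)]_{\alpha,B''}\le\varepsilon$ on a smaller ball $B''$ centered at $x_0$ and independent of $t$.

(iii) \textit{Conclusion.} In all cases $[u(.,t)]_{\alpha,B''}\le C(N,q)\varepsilon$ for $|t-t_0|<\tau/2$. For small $\eta$, Proposition \ref{small}(i) with $m=r/q$ shows that $u$ is classical near $z_0$, which is a contradiction.
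\end{proof}

\section{The supercritical case\label{four}}

In this section $N(q-1)/r+q/s>1$; in particular $r<\infty$. We fix $\nu\in[0,1)$ with $1-\nu<N(q-1)/r$, and with $\nu<q/s$ if $s<\infty$, $\nu=0$ if $s=\infty$. Set $\lambda=\nu s/(2(q-1))$, or $\lambda=0$ if $s=\infty$. Then $\lambda<q'/2=1-\gamma$. Since $\gamma<1/2$, we can fix an integer $M$ such that
\begin{equation}
8M^{\gamma-1+\lambda}<1,\qquad 8M^{\gamma-1/2}<1. \label{M}
\end{equation}

\subsection{Rough obstacles}

Let $\langle t\rangle=\dist(t,\mathbb Z)$ and $A=(C_0+2)M^{1-\gamma}$. For $k\ge0$ we define functions of Takagi type and Cantor sets by
\[
W_k(t)=A\sum_{j\ge k}M^{-j\gamma}\langle M^jt\rangle,\qquad
\mathcal C_k=\{t\in[0,T]:\langle M^jt\rangle\le3M^{\gamma-1},\ \forall j\ge k\}.
\]
Then $W_k\ge0$, $W_k=0$ on $M^{-k}\mathbb Z$, $\|W_k\|_\infty\to0$, and $[W_k]_{\gamma,\R}=[W_0]_{\gamma,\R}<\infty$.

\begin{lemma}\label{cantor}
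(i) Let $f\in C([0,T))$ satisfy $f(t)\le f(\tau)+C_0(t-\tau)^\gamma$ for $\tau<t$. If $f\le\varphi+W_k$ with $\Lip\varphi\le2M^{k(1-\gamma)}$, then $\{f=\varphi+W_k\}\subset\mathcal C_k$.

\noindent(ii) For any $a\in\R^N$ the set $\{a\}\times\mathcal C_k$ is negligible, and
\[
d(z,\{a\}\times\mathcal C_k)^{\alpha-1}\le G_{a,k}(z):=|x-a|^{-\frac{1-\nu}{q-1}}\dist(t,\mathcal C_k)^{-\frac\nu{2(q-1)}} .
\]
The first factor is in $L^r_{loc}(\R^N)$ and the second one is in $L^s(0,T)$.
\end{lemma}

\begin{proof}
(i) Let $t$ be a contact time and $j\ge k$. Let $\tau$ be the largest element of $M^{-j}\mathbb Z$ not exceeding $t$. Then
\[
W_k(t)-W_k(\tau)\le f(t)-f(\tau)-\varphi(t)+\varphi(\tau)\le(C_0+2)M^{-j\gamma}.
\]
On the other hand $W_j(\tau)=0$, $W_j(t)\ge AM^{-j\gamma}\langle M^jt\rangle$, and $\Lip(W_k-W_j)\le2AM^{(j-1)(1-\gamma)}$. Hence $\langle M^jt\rangle\le2M^{\gamma-1}+(C_0+2)/A=3M^{\gamma-1}$.

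(ii) Each component interval of $\{\langle M^jt\rangle\le3M^{\gamma-1}\}$ meets at most $6M^\gamma+2\le8M^\gamma$ intervals of the next generation. Thus, for all $j\ge k$, the set $\mathcal C_k$ is covered by $C(8M^\gamma)^j$ intervals of length $M^{-j}$, with $C$ independent of $j$. By (\ref{M}), $\{a\}\times\mathcal C_k$ is negligible and $\dist(.,\mathcal C_k)^{-\lambda}\in L^1(0,T)$. The rest follows from $1-\alpha=1/(q-1)$ and the choice of $\nu$.
\end{proof}

We now fix $u_0\in C_b^2(\R^N)$, with classical solution $U$.

\begin{definition}
For $\Lambda>0$, let $\mathcal G_\Lambda$ be the set of functions $u=P(u_0,\psi)$, where $\psi=\infty$ outside $X\times(0,T)$ for some locally finite set $X\subset\R^N$, and

(a) for $a\in X$, $\psi(a,.)=\varphi_a+W_{k(a)}$ with $\Lip\varphi_a\le2M^{k(a)(1-\gamma)}$;

(b) $\psi(a,t+h)\ge\psi(a,t)-\Lambda h^\gamma$ for $a\in X$ and $0<t<t+h<T$;

(c) $u\ge u_0-\Lambda t^\gamma$ in $S$, and $u=U$ for $t<\tau_0$, for some $\tau_0>0$.
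\end{definition}

\begin{lemma}\label{class}
Let $u\in\mathcal G_\Lambda$. Then $u$ is continuous, its $C^{\alpha,\alpha/2}$ seminorm on $\R^N\times[0,T)$ is at most $C(N,q,\Lambda,u_0)$, and
\begin{equation}
u(x,t+h)\ge u(x,t)-\Lambda h^\gamma . \label{low}
\end{equation}
It is a weak solution, with $\Sigma(u)\subset\{u=\psi\}\subset\bigcup_{a\in X}\{a\}\times\mathcal C_{k(a)}$. Finally
\begin{equation}
|\nabla u(z)|\le C(N,q,\Lambda,u_0,\tau_0)\big(1+d(z,\Sigma(u))^{\alpha-1}\big), \label{grad}
\end{equation}
and $|\nabla u|\in L^s((0,T);L^r_{loc}(\R^N))$.
\end{lemma}

\begin{proof}
For $0<h<T$, set $v=u$ for $t<h$, and $v=u(.,.-h)-\Lambda h^\gamma$ for $t>h$. By (c) the jump at $t=h$ is downwards, and by (b) $v$ is admissible. Hence $v\le u$, which is (\ref{low}) for $u^*$. Letting $h\to0$ and using Remark \ref{rem}, we get $u_*\ge u^*$, so $u$ is continuous.

The H\"older bound in time follows from (\ref{low}) and (\ref{os}). In space, set $h=|x-y|^2$. If $t>h$, then
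\[
u(x,t)\le u(y,t-h)+2C_0h^\gamma\le u(y,t)+(\Lambda+2C_0)|x-y|^\alpha .
\]
If $t\le h$, we use $|u(.,t)-u_0|\le(\Lambda+C_0)h^\gamma$ and $[u_0]_{\alpha,\R^N}<\infty$.

The inclusions follow from Proposition \ref{obst} and Lemma \ref{cantor}(i). Then $\mu_u=0$, by Lemmas \ref{defect}(i) and \ref{cantor}(ii). Estimate (\ref{grad}) is clear for $t<\tau_0$. For $t\ge\tau_0$ it follows from Lemma \ref{int} with $\rho=\min(d(z,\Sigma(u)),\sqrt{\tau_0})$. Thus in $B_R\times(0,T)$ the gradient is bounded by $C(1+\sum_{a\in X\cap B_{R+1}}G_{a,k(a)})$, and Lemma \ref{cantor}(ii) gives the last assertion.
\end{proof}

Next we insert a singularity in any open set, at an arbitrarily small cost.

\begin{lemma}\label{step}
Let $u\in\mathcal G_\Lambda$ with $\Lambda\ge\Lambda_0:=2+[W_0]_{\gamma,\R}$. Let $\omega\subset S$ be open and nonempty, and $\varepsilon,R>0$. There is $\tilde u\in\mathcal G_{\Lambda+\varepsilon}$, which is not classical in $\omega$, such that
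\[
\|\tilde u-u\|_\infty+\|\nabla(\tilde u-u)\|_{L^s((0,T);L^r(B_R))}\le\varepsilon .
\]
If $u_0\ge0$, $u_0\not\equiv0$ and $\inf\psi>0$, then $u>0$ in $S$, and the obstacle of $\tilde u$ can also be taken with a positive infimum.
\end{lemma}

\begin{proof}
(i) \textit{The new obstacle.} Choose $(a,t_0)\in\omega$ with $a\notin X$ and $t_0\in M^{-k_0}\mathbb Z$ for some $k_0$. By (c) and Lemma \ref{int}, $f=u(a,.)$ is Lipschitz on $[0,T)$, with some constant $L>0$. For large $k$, set $\ell=M^{-k}$ and
\[
\sigma_k(t)=\ell^\gamma\big(\min(|t-t_0|/\ell,2)-1\big).
\]
Let $\psi_k(a,.)=f+\sigma_k+W_k$, and $\psi_k=\psi$ off this line. Let $u_k=P(u_0,\psi_k)$. We have $\psi_k\le\psi$, and $u-\ell^\gamma\chi_{\{t>t_0-\ell\}}$ is admissible for $\psi_k$. Hence
\begin{equation}
u-\ell^\gamma\le u_k\le u\quad\text{in }S,\qquad u_k=u\quad\text{for }t<t_0-\ell . \label{close}
\end{equation}
For large $k$, conditions (a) and (c) hold with $\Lambda+\varepsilon$ and $\min(\tau_0,t_0/2)$ in place of $\Lambda$ and $\tau_0$. To check (b) on the new line, define $h_0$ by $Lh_0^{1-\gamma}=\varepsilon$. The increment $\psi_k(a,t+h)-\psi_k(a,t)$ is at least $-Lh-\Lambda_0h^\gamma$, which suffices for $h\le h_0$. By (\ref{low}) it is also at least $-\Lambda h^\gamma-2\|\sigma_k+W_k\|_\infty$, which suffices for $h\ge h_0$ and large $k$. Thus $u_k\in\mathcal G_{\Lambda+\varepsilon}$.

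(ii) \textit{A singularity appears.} Since $W_k(t_0)=0$, we get from (\ref{close})
\[
\frac{u_k(a,t_0)-u_k(a,t_0-\ell)}\ell\le L-\ell^{\gamma-1}\to-\infty .
\]
The $u_k$ are uniformly bounded, so by Lemma \ref{int} $u_k$ is not classical in $\omega$ for large $k$.

(iii) \textit{Convergence of the gradients.} Let $u_k(a,t)=\psi_k(a,t)$. Then $t\in\mathcal C_k$. Also $|t-t_0|\le\ell$, since $u_k(a,.)\le f$. For $k_0\le j<k$ this gives $\langle M^jt\rangle\le1/M$, hence $t\in\mathcal C_{k_0}$. By (\ref{grad}), in $B_R\times(0,T)$,
\[
|\nabla u_k|+|\nabla u|\le C\Big(1+G_{a,k_0}+\sum_{a'\in X\cap B_{R+1}}G_{a',k(a')}\Big),
\]
with $C$ independent of $k$. Let $V_\eta$ be the $\eta$-neighbourhood of $X\cup\{a\}$. By Lemma \ref{cantor}(ii), the norm of the right-hand side in $L^s((0,T);L^r(V_\eta\cap B_R))$ tends to $0$ with $\eta$. For $x\notin V_{\eta/2}$ and $t\ge t_0/2$, $D^2(u_k-u)$ is bounded independently of $k$, by Lemma \ref{int}. Then (\ref{close}) shows that $\nabla u_k\to\nabla u$ uniformly on $(\R^N\setminus V_\eta)\times(0,T)$. Thus we can take $\tilde u=u_k$ with $k$ large.

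(iv) \textit{Positivity.} Under the last assumptions, $\theta U$ is admissible for small $\theta>0$. Hence $u\ge\theta U>0$ in $S$, by the strong maximum principle. Since $f\ge0$, $f(t_0)>0$ and $\sigma_k=\ell^\gamma$ for $|t-t_0|\ge2\ell$, we get $\inf\psi_k>0$ for large $k$.
\end{proof}

\subsection{Density of the weak solutions}

\begin{proof}[Proof of Theorem \ref{dense}]
(i) \textit{Approximation of $w$.} Choose $h>0$ such that $C_0h^\gamma\le\varepsilon$, and $|w(z)-w(z')|\le\varepsilon$ when $d(z,z')\le\sqrt h$. Let $X$ be a lattice such that every point of $\R^N$ is within $\sqrt h$ of $X$. By uniform continuity there are functions $\varphi_a$, $a\in X$, with a common Lipschitz constant, such that
\[
w(a,.)+\varepsilon\le\varphi_a\le w(a,.)+2\varepsilon .
\]
Take $k$ so large that (a) holds with $k(a)=k$, and $W_k\le\varepsilon$. Let $\psi$ be the corresponding obstacle and $v_0=P(u_0,\psi)$. As $w$ is admissible, $v_0\ge w$. If $t>h$ and $a\in X$ satisfies $|x-a|\le\sqrt h$, then (\ref{os}) gives
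\[
v_0^*(x,t)\le\psi(a,t-h)+2C_0h^\gamma\le w(x,t)+6\varepsilon .
\]
If $t\le h$, then $v_0^*\le u_0+C_0h^\gamma\le w+2\varepsilon$.

For small $\tau_0$ we have $U\le w+\varepsilon$ for $t\le\tau_0$. The function equal to $U$ for $t<\tau_0$, and to a large negative constant afterwards, is then admissible. Since $v_0\le P(u_0,\infty)=U$, we get $v_0=U$ for $t<\tau_0$. Hence $v_0\in\mathcal G_\Lambda$ for some $\Lambda\ge\Lambda_0$. If $w\ge0$, then $\inf\psi>0$.

(ii) \textit{Iteration.} Let $(\omega_n)_{n\ge1}$ be a base of nonempty open sets of $S$. We obtain $v_n$ from $v_{n-1}$ by Lemma \ref{step}, with $\omega=\omega_n$, $R=n$ and a number $\varepsilon_n\le2^{-n}\varepsilon$. By Lemma \ref{int}, there is $\delta_n'>0$ such that no classical solution in $\omega_n$ is uniformly within $\delta'_n$ of $v_n$. We choose the $\varepsilon_j$ successively, so that
\[
\sum_{j>n}\varepsilon_j\le\min(\delta_n',\delta_n(v_n)),\qquad\forall n\ge1,
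\]
where $\delta_n(v_n)$ is given by Lemma \ref{defect}(iii).

Then $(v_n)$ converges uniformly to a subsolution $u$ with $\mu_u=0$, $u(.,0)=u_0$ and $|u-w|\le7\varepsilon$. It is not classical in any $\omega_n$. All the $v_n$ belong to $\mathcal G_{\Lambda+\varepsilon}$, so $u\in C^{\alpha,\alpha/2}$. The sequence $(\nabla v_n)$ is a Cauchy sequence in $L^s((0,T);L^r(B_R))$ for every $R$. Finally, if $w\ge0$ and $u_0\not\equiv0$, all the $v_n$ are positive in $S$. Since $\varepsilon$ is arbitrary, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{uniq}]
The conditions of Theorem \ref{main} are sufficient by Propositions \ref{small}, \ref{boot} and \ref{endp}. They are necessary by Theorem \ref{dense}, whose solutions can be restricted to $Q_{\Omega,T}$; for part (ii) take $s=q$ and any finite $r$. Under (\ref{crit}), the solution in Corollary \ref{uniq} is classical, hence equal to $U$. Otherwise we apply Theorem \ref{dense} to the subsolutions $U-ct$, $c>0$, or to $e^{-ct}U$ when $u_0\ge0$ and $u_0\not\equiv0$.
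\end{proof}

In the sense of Baire category, most weak solutions are much worse.

\begin{corollary}
Let $\mathcal X$ be the set of subsolutions $w$ of Theorem \ref{dense}, with the uniform distance. The elements of a residual subset of $\mathcal X$ are weak solutions such that, in every ball $\omega\subset S$, $u$ is not H\"older continuous and $|\nabla u|\notin L^p(\omega)$ for every $p>q$.
\end{corollary}

\begin{proof}
By Lemma \ref{defect}(ii), $\mathcal X$ is complete and the weak solutions form a $G_\delta$ set. It is dense by Theorem \ref{dense}. Each set $\{u:[u]_{\beta,\omega}\le m\}$ is closed. It has empty interior, since we can subtract from $u$ a small continuous nondecreasing function of $t$, vanishing at $0$, which is not H\"older continuous in $\omega$.

Next let $F$ be the set of weak solutions with $\|\nabla u\|_{L^p(\omega)}\le m$. The difference $v$ of two elements of $F$ satisfies
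\[
2\int|\nabla v|^2\varphi=\int v^2(\varphi_t+\Delta\varphi)+2\int v(v_t-\Delta v)\varphi,\qquad\forall\varphi\in\mathcal D(\omega),
\]
and $v_t-\Delta v$ is bounded in $L^1(\omega)$. Along a uniformly convergent sequence of $F$, the gradients thus converge in $L^2_{loc}(\omega)$, and in $L^q_{loc}(\omega)$ by interpolation. So the elements of $\overline F$ are solutions in $\omega$. As $u-ct$ is never a solution when $u\in\mathcal X$ and $c>0$, the set $\overline F$ has empty interior. Countably many $\omega,\beta,p,m$ suffice.
\end{proof}

\section{Discontinuous solutions\label{five}}

\subsection{An isolated discontinuity}

\begin{proof}[Proof of Theorem \ref{cont}]
Condition (\ref{critc}) is sufficient by Corollary \ref{suff}. Conversely, fix a point of $Q_{\Omega,T}$. Let $u=P(1,\psi)$, where $\psi=0$ at this point and $\psi=\infty$ elsewhere. It is a weak solution, by Proposition \ref{obst} and Lemma \ref{defect}(i). Take the point as the origin of coordinates. By construction $u=1$ for $t<0$, and for $t>0$, $u$ is the limit of the classical solutions $U_n$ with data $\min(1,n|x|)$. Thus $u_*(0,0)=0$ and $u^*(0,0)=1$.

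By comparison with its reflections, $U_n$ is radial and nondecreasing in $|x|$. For a unit vector $e$ and $\kappa>0$, set $E=\exp(\kappa/n-\kappa x\cdot e+(\kappa^2+\kappa^q)t)$. The function $1-E$ is a subsolution in the region $\{E<1\}$, hence $1-U_n\le E$. Letting $n\to\infty$, and choosing $e=x/|x|$ and $\kappa=t^{-1/q}$, we find
\[
0\le1-u\le C\exp(-|x|t^{-1/q}),\qquad 0<t<T .
\]
With the monotonicity in $|x|$, this gives $\|\nabla u(.,t)\|_{L^1}\le Ct^{(N-1)/q}$. By (\ref{BL}), $\|\nabla u(.,t)\|_{L^\infty}\le Ct^{-1/q}$. Therefore $\|\nabla u(.,t)\|_{L^r}\le Ct^{(N/r-1)/q}$, and $\nabla u\in L^sL^r$ whenever (\ref{critc}) fails.
\end{proof}

\subsection{The sets of discontinuity}

\begin{lemma}\label{jump}
Let $K\subset S$ be a compact set satisfying (\ref{flat}). There is a bounded subsolution $w$ in $S$ such that $\inf_K(w^*-w_*)>0$.
\end{lemma}

\begin{proof}
For $-T<t<0$, set $R(t)=(|t|/L)^{1/q}$, $\sigma=|x|^2/R^2$, $\theta=(1-\sigma)^+$ and $b=a(t)\theta^3$, with $a>0$. Then
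\begin{gather*}
b_t=a'\theta^3-\frac{6a}{qL}\,\theta^2\sigma R^{-q},\qquad|\nabla b|^q\le(6a)^q\theta^2\sigma R^{-q},\\
-\Delta b=aR^{-2}(6N\theta^2-24\theta\sigma)\le C_N\,aR^{-2}\theta^3 .
\end{gather*}
The last inequality holds because the bracket is nonpositive for $\theta\le4/(N+4)$. Thus $b$ is a subsolution if
\[
a(t)=a_0\exp\Big(-C_N\int_{-T}^tR(\tau)^{-2}d\tau\Big),\qquad(6a_0)^{q-1}=\frac1{qL}.
\]
Since $q>2$, we have $a(0^-)>0$. We extend $b$ by $0$ for $t\ge0$; it remains a subsolution.

Let $w=P(a_0,\psi)$, where $\psi=0$ on $K$ and $\psi=\infty$ elsewhere. Let $z_0\in K$. If $z\in K$ and $t<t_0$, then $|x-x_0|\ge R(t-t_0)$ by (\ref{flat}). Hence $b_*(z-z_0)=0$ for all $z\in K$, and $b(.-z_0)$ is admissible. Therefore $w^*(z_0)\ge a(0^-)$, while $w_*(z_0)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
(i) \textit{Necessity.} The set $D(u)$ is the union of the relatively closed sets $\{u_*\le a,\ u^*\ge b\}$, for rational $a<b$. Each of them is a countable union of compact sets $K$, so small that (\ref{os}) applies to any two points $(y,\tau),(x,t)\in K$ with $\tau<t$, and that $C_0(t-\tau)^\gamma\le(b-a)/2$. Then $(b-a)/2\le C_0|x-y|^{q'}(t-\tau)^{1-q'}$, which is (\ref{flat}).

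Let $F$ be the projection of $K$. For small $R$, take a maximal $2R$-separated subset of $F$, with $n$ points; thus $|F|\le CnR^N$. The $n$ corresponding cylinders of (\ref{con}) are disjoint. Their union $G_R$ lies in a fixed compact set, and $|G_R|\le CR^q$. Hence $|F|\le C\int_{G_R}|\nabla u|^q$, which tends to $0$ with $R$. So $K$ is flat.

(ii) \textit{Sufficiency.} A flat set is negligible, because its part above a small ball of radius $R$ lies in a time interval of length $L(2R)^q<R^2$. Let $D=\bigcup_{n\ge1}K_n$ with $K_n$ flat, and $E_n=K_1\cup\dots\cup K_n$. We construct $v_n=P(0,\psi_n)$ with $\psi_n=\infty$ outside $E_n$, starting from $\psi_0=\infty$ and $v_0=0$. Each $v_n$ is then classical outside $E_n$, and is a weak solution by Lemma \ref{defect}(i).

Given $v_{n-1}$, let $w$ be the subsolution of Lemma \ref{jump} for $K_n$, minus a constant so that $w\le v_{n-1}$. For $\theta_n\in(0,1)$, set $v=(1-\theta_n)v_{n-1}+\theta_nw$, and $\psi_n=v_*$ on $E_n$. Then $\psi_n\le\psi_{n-1}$ and $v$ is admissible for $\psi_n$. Hence $v\le v_n\le v_{n-1}$, and $\|v_n-v_{n-1}\|_\infty$ tends to $0$ with $\theta_n$. By Remark \ref{rem}, on $K_n$ we have
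\[
v_n^*-(v_n)_*\ge v^*-v_*\ge\theta_n\inf_{K_n}(w^*-w_*)=:j_n>0 .
\]
We choose the $\theta_n$ successively, so that
\[
\sum_{i>n}\|v_i-v_{i-1}\|_\infty\le\min(j_n/4,\delta_n(v_n)),\qquad\forall n\ge1 .
\]
The uniform limit $u$ is a weak solution, by Lemma \ref{defect}. It satisfies $u^*-u_*\ge j_n/2$ on $K_n$. Outside $D$ all the $v_n$ are continuous, so $u^*=u_*$ there. Outside $\overline D$, $u$ is classical by Lemma \ref{int}. It remains to add a constant and to restrict $u$ to $Q_{\Omega,T}$.
\end{proof}

Taking $D$ countable, we see that every relatively closed subset of $Q_{\Omega,T}$ is the singular set of a weak solution. We end with the times of discontinuity.

\begin{corollary}
If $q\ge N$, then for any weak solution the set of $t$ such that $D(u)$ meets $\Omega\times\{t\}$ has Lebesgue measure zero. If $2<q<N$, there is a bounded weak solution for which this set is the whole of $(0,T)$.
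\end{corollary}

\begin{proof}
By (\ref{flat}), the time projection of a flat set has zero Hausdorff measure of dimension $N/q$. This gives the first assertion. If $q<N$, we follow the idea of Whitney's example \cite{Wh}. Let $F$ be the product of $N$ Cantor sets of ratio $2^{-N/q}<1/2$, so that $|F|=0$. Its points are coded by sequences of $2^N$ symbols. Let $\tau(x)\in[0,1]$ be the number whose digits in base $2^N$ form the code of $x$. If the codes of $x$ and $y$ first differ at rank $n$, then $|x-y|\ge c2^{-nN/q}$ and $|\tau(x)-\tau(y)|\le2^{-(n-1)N}$. Thus the graph of $\tau$ is flat and projects onto $[0,1]$. We apply Theorem \ref{disc} to countably many translated and rescaled copies of this graph.
\end{proof}

\end{document}
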